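\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{sett}[thm]{Setup}
\newtheorem{df}[thm]{Definition}

\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\Ent}{{\mathbb H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\ex}{{\rm ex}}

\title[The Number of Colored Hypergraphs with Hereditary Properties]
{The Number of Colored Hypergraphs with Hereditary Properties:
A Short Entropy Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ishigami (2007), extending work that goes back to Erd\H{o}s, Frankl and
R\"odl (1986), proved that a hereditary property $\cP$ of $k$-uniform colored
hypergraphs has
$$2^{(\ex(n,\cP)+o(1))\binom nk}$$
members on $[n]$. Here $2^{\ex(n,\cP)\binom nk}$ is the largest size of a
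product set of colorings contained in $\cP$. His proof uses a hypergraph
regularity lemma, and later proofs use hypergraph containers together with
supersaturation. We give a proof of about a page, with an explicit error term,
which needs only the basic rules of entropy and Jensen's inequality. It builds
on a conditioning argument of Kozma, Meyerovitch, Peled and Samotij.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation and statement of the main result}
Fix an integer $k\ge1$ and a finite nonempty set $C$ of {\bf colors}.
We write $[n]:=\{1,\dots,n\}$, and all logarithms are to the base $2$.
The $k$-element subsets of a finite set $V$ are called {\bf edges}, and they
form the set $\binom Vk$. A {\bf $(k,C)$-graph} on $V$ is a map
$\binom Vk\to C$. Its {\bf subgraphs} are its restrictions to $\binom Uk$ for
$U\subset V$. A {\bf $(k,C)$-property} is a family $\cP$ of $(k,C)$-graphs
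closed under renaming vertices. It is {\bf hereditary} if it is also closed
under taking subgraphs. The set of members of $\cP$ on $[n]$ is denoted by
$\cP_n$.

Suppose that $L$ gives each edge $e\in\binom{[n]}k$ a nonempty list
$L(e)\subset C$. We call $L$ {\bf $\cP$-good} if every way of coloring the
edges from their lists produces a member of $\cP$, that is, if
$\prod_eL(e)\subset\cP_n$. For $n\ge k$ put
$$
\ex(n,\cP):=\max\bigl\{\Ex_{e\in\binom{[n]}k}\log|L(e)|\ ;\
L\mbox{ is $\cP$-good}\bigr\},
$$
where $\Ex_e$ is the average over the edges. Formula (\ref{main}) below is the
main theorem of Ishigami \cite{I07}, and (\ref{finite}) is the form in which we
prove it.

\begin{thm}[Main Theorem]\label{thm}
Let $\cP$ be a hereditary $(k,C)$-property with $\cP_n\ne\emptyset$ for all
$n$. Then, as $n\to\infty$,
\begin{equation}\label{main}
|\cP_n|=2^{(\ex(n,\cP)+o(1))\binom nk}.
\end{equation}
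More precisely, let $n\ge r\ge k$, $q:=|C|$, $m:=\binom rk$ and
$0<\delta\le1/q$. Then
\begin{equation}\label{finite}
\ex(n,\cP)\ \le\ \frac{\log|\cP_n|}{\binom nk}\ \le\
\ex(r,\cP)+3q\sqrt\delta+\frac{krm(\log q)^2}{\delta^m\,n}.
\end{equation}
\end{thm}

\subsection{Basic remarks}
Nothing is lost by assuming $\cP_n\neq\emptyset$. If one $\cP_n$ is empty then
so are all later ones, and (\ref{main}) holds with the convention
$\max\emptyset=-\infty$.

The word ``hereditary'' is missing from the printed statement of
\cite[Theorem 1.1]{I07}, but it is used in the proof there and cannot be
dropped. The black-and-white graphs with an even number of black edges have
$|\cP_n|=2^{\binom nk-1}$ and $\ex(n,\cP)=0$.

For large $n$ we may take $\delta=n^{-2/(2m+1)}$ in (\ref{finite}), which gives
$$
\frac{\log|\cP_n|}{\binom nk}\le\ex(r,\cP)+O\bigl(n^{-1/(2m+1)}\bigr)
$$
with a constant depending only on $k,q,r$. In contrast, the $o(1)$ in
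(\ref{main}) has to depend on $\cP$. To see this, fix $n$ and consider the
black-and-white graphs with at most $\frac12\binom nk$ black edges. This
property is hereditary, and it has $|\cP_n|\ge2^{\binom nk-1}$ and
$\ex(n,\cP)\le\frac12$.

\subsection{A brief history of this research area}

\subsubsection{Graphs}
Let $k=|C|=2$. Graphs without a given clique were counted by Erd\H{o}s,
Kleitman and Rothschild \cite{EKR}, and graphs without an arbitrary given
subgraph by Erd\H{o}s, Frankl and R\"odl \cite{EFR}. Pr\"omel and Steger
\cite{PS} treated one forbidden induced subgraph. Alekseev \cite{A} and
Bollob\'as and Thomason \cite{BT97} settled all hereditary properties. Hatami,
Janson and Szegedy \cite{HJS} later recovered this through the entropy of graph
limits.

\subsubsection{Hypergraphs via regularity}
For two colors and any $k$, Bollob\'as and Thomason \cite{BT95} proved that
$\log|\cP_n|/\binom nk$ converges. Identifying the limit first required
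hypergraph regularity. This was done by Kohayakawa, Nagle and R\"odl \cite{KNR}
for $k=3$, by Nagle, R\"odl and Schacht \cite{NRS} for monotone properties, by
Dotson and Nagle \cite{DN} for hereditary properties with two colors, and by
Ishigami \cite{I07} for any number of colors.

\subsubsection{Hypergraphs via containers}
The container theorems of Balogh, Morris and Samotij \cite{BMS} and of Saxton
and Thomason \cite{ST15} opened a second route. An elementary version, enough
to count hypergraphs without a given subgraph, is in \cite{ST16}. Terry
\cite{T} and Falgas-Ravry, O'Connell and Uzzell \cite{FOU} derived
(\ref{main}) and generalizations of it from containers. Since the container
theorem now has short proofs \cite{BDTT,NP}, this is the simplest earlier route
to (\ref{main}) that we know. One proves a container theorem, builds an
auxiliary hypergraph on $\binom{[n]}k\times C$ and controls its codegrees, and
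then proves a supersaturation lemma to bound the size of each container. None
of these steps occurs below.

\subsection{The entropy method}
Choose a member of $\cP_n$ at random, and let $b(t)$ be the entropy left in the
color of one edge after we reveal all edges meeting $t$ other vertices. The
sequence $b(t)$ is bounded and non-increasing, so it is nearly flat most of the
time. Where it is flat, the edges inside an $r$-set are nearly independent
given the revealed colors. Their likely colors then form $\cP$-good lists,
and so $b(t)$ cannot be much larger than $\ex(r,\cP)$.

The conditioning is due to Kozma, Meyerovitch, Peled and Samotij \cite{KMPS},
who used it for $k=2$, $r=3$ to estimate the volume of the metric polytope. We
take from them the sequence $b(t)$, the use of symmetry, and the summation
(\ref{sum}). Our Lemma \ref{lem} is a finite counterpart of their entropy bound
for product measures almost supported on a convex body, and the support
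estimate (\ref{support}) in its proof is also theirs. Kozma and Samotij
\cite{KS} applied the same conditioning to graphs with few triangles, and
developed it into a general lower-tail theorem. Related ideas are known as
pinning or correlation rounding \cite{RT}; see \cite{S} for a survey of entropy
methods.

What we add is the observation that this method yields the whole of Theorem
\ref{thm}, and in a very short form. There are two reasons. First, all edges of
an $r$-set $R$ other than $e$ meet $R\setminus e$, so the single sequence
$b(t)$ controls their joint distribution for every $k$ and $r$. Second, we look
for good lists on $r$ vertices rather than on $n$. On $r$ vertices near
independence gives lists that are \emph{exactly} good, so no supersaturation or
removal lemma is needed.

\section{Entropy and the Main Lemma}

\begin{sett}\label{setup}
From now on $\cP,n,r,q,m,\delta$ are as in Theorem \ref{thm}. We assume
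$q\ge2$, since the theorem is trivial for $q=1$. All random variables take
finitely many values.
\end{sett}

\begin{df}[Entropy]
The {\bf entropy} of a random variable $X$ with distribution $p$ is
$\Ent(X):=\Ex\log(1/p(X))$. The {\bf conditional entropy} $\Ent(X\mid Z)$ is
the entropy of $X$ given $Z=z$, averaged over $z$ according to the distribution
of $Z$.
\end{df}

We use Jensen's inequality $\Ex\log\xi\le\log\Ex\,\xi$ for $\xi>0$, and the
following textbook facts \cite[Chapter 2]{CT}.
\begin{itemize}
\item[(E1)] If $X$ takes values in a set $S$ then $0\le\Ent(X)\le\log|S|$, and
$\Ent(X)=\log|S|$ when $X$ is uniform on $S$.
\item[(E2)] $\Ent(X_1,\dots,X_s\mid Z)=\sum_i\Ent(X_i\mid X_1,\dots,X_{i-1},Z)$.
\item[(E3)] If $Z'$ determines $Z$ then $\Ent(X\mid Z')\le\Ent(X\mid Z)$.
\end{itemize}

\begin{lem}[Main Lemma]\label{lem}
Let $Y=(Y_e)_{e\in\binom{[r]}k}$ be a random member of $\cP_r$, with any
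distribution, and put $D:=\sum_e\Ent(Y_e)-\Ent(Y)$. Then
$$
\Ex_e\Ent(Y_e)\le\ex(r,\cP)+3q\sqrt\delta+\frac{\log q}{\delta^m}\,D.
$$
\end{lem}

\begin{proof}
Let $p$ and $p_e$ be the distributions of $Y$ and $Y_e$, and let
$Q(y):=\prod_ep_e(y_e)$ be the product distribution. By Jensen's inequality,
\begin{equation}\label{support}
-D=\Ex\log\frac{Q(Y)}{p(Y)}\le\log\sum_{y:\,p(y)>0}Q(y)\le\log Q(\cP_r).
\end{equation}
In particular $D\ge0$. Define $L(e):=\{c\in C\,;\,p_e(c)\ge\delta\}$, which is
nonempty because $\delta\le1/q$.

Suppose that $L$ is not $\cP$-good. Then some $y\in\prod_eL(e)$ lies outside
$\cP_r$, and $Q(y)\ge\delta^m$. Hence (\ref{support}) gives
$D\ge-\log(1-\delta^m)\ge\delta^m$. The lemma follows, since
$\Ent(Y_e)\le\log q$ and $\ex(r,\cP)\ge0$.

Suppose that $L$ is $\cP$-good, so that $\Ex_e\log|L(e)|\le\ex(r,\cP)$. We have
$\sum_{c\in L(e)}\sqrt{p_e(c)}\le\sqrt{|L(e)|}$ by the Cauchy--Schwarz
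inequality. So Jensen's inequality, applied to $\xi=p_e(Y_e)^{-1/2}$, gives
$$
\Ent(Y_e)\le2\log\sum_{c\in C}\sqrt{p_e(c)}
\le2\log\bigl(\sqrt{|L(e)|}+q\sqrt\delta\bigr)
\le\log|L(e)|+3q\sqrt\delta,
$$
where the last step uses $|L(e)|\ge1$ and $2\log(1+x)\le3x$ for $x\ge0$.
Now average over $e$.
\end{proof}

\section{Proof of the Theorem}

A $\cP$-good $L$ on $[n]$ yields $\prod_e|L(e)|$ different members of $\cP_n$.
This is the lower bound in (\ref{finite}).

For the upper bound, let $X=(X_e)_{e\in\binom{[n]}k}$ be uniform on $\cP_n$.
For $W\subset[n]$, let $X^W:=(X_f)_{f\cap W\ne\emptyset}$ record the colors of
the edges meeting $W$. Define
$$
b(t):=\Ent(X_e\mid X^W),\qquad
\mbox{where $|W|=t$ and $e$ is an edge disjoint from $W$}.
$$
The distribution of $X$ is invariant under permutations of $[n]$, so the choice
of $e$ and $W$ does not matter. This defines $b(t)$ for $0\le t\le n-k$, and we
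set $b(t):=0$ for $t>n-k$. By (E1) and (E3),
$\log q\ge b(0)\ge b(1)\ge\cdots\ge0$. Put $K:=m\delta^{-m}\log q\ge1$.

\begin{claim}\label{claim}
For every integer $t\ge0$,
$$b(t)\le\ex(r,\cP)+3q\sqrt\delta+K\bigl(b(t)-b(t+r-k)\bigr).$$
\end{claim}

Let us first deduce the theorem from the claim. List the edges in
non-decreasing order of their least vertex. Every edge meeting
$[\min e-1]$ then comes before $e$, so (E1)--(E3) give
\begin{equation}\label{sum}
\log|\cP_n|=\Ent(X)\le\sum_{e}b(\min e-1).
\end{equation}
Apply Claim \ref{claim} to each term. The differences $b(t)-b(t+r-k)$ are
nonnegative, and each value of $t=\min e-1$ occurs for at most
$\binom{n-1}{k-1}=\frac kn\binom nk$ edges. Therefore
$$
\frac{\log|\cP_n|}{\binom nk}\le\ex(r,\cP)+3q\sqrt\delta
+\frac{kK}n\sum_{t\ge0}\bigl(b(t)-b(t+r-k)\bigr).
$$
The sum telescopes to $\sum_{0\le t<r-k}b(t)\le r\log q$, which proves
(\ref{finite}).

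Finally, let $\pi:=\inf_{r\ge k}\ex(r,\cP)$. Letting $n\to\infty$ and then
$\delta\to0$ in (\ref{finite}), for each fixed $r$, we get
$\limsup_n\log|\cP_n|/\binom nk\le\pi$. On the other hand
$\pi\le\ex(n,\cP)\le\log|\cP_n|/\binom nk$ for every $n\ge k$. Thus both
sequences converge to $\pi$, and (\ref{main}) follows. \qed

\begin{proof}[\bf Proof of Claim \ref{claim}]
If $t>n-r$ then $b(t+r-k)=0$, and the claim holds because $K\ge1$. Otherwise
let $R:=[r]$ and choose $W\subset[n]\setminus R$ with $|W|=t$. Let $Y$ be the
subgraph of $X$ on $R$. Since $\cP$ is hereditary, $Y$ always lies in $\cP_r$.
Also $\Ent(Y_e\mid X^W)=b(t)$ for each $e\in\binom Rk$.

Every edge of $R$ other than $e$ meets $R\setminus e$. So
$X^{W\cup(R\setminus e)}$ determines $X^W$ and all $Y_f$ with $f\ne e$, and by
(E2) and (E3),
$$
\Ent(Y\mid X^W)\ge\sum_{e\in\binom Rk}
\Ent\bigl(X_e\mid X^{W\cup(R\setminus e)}\bigr)=m\,b(t+r-k).
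$$
Apply Lemma \ref{lem} to $Y$ conditioned on each value of $X^W$, and average
over these values. We obtain
\begin{align*}
b(t)&\le\ex(r,\cP)+3q\sqrt\delta
+\frac{\log q}{\delta^m}\bigl(m\,b(t)-\Ent(Y\mid X^W)\bigr)\\
&\le\ex(r,\cP)+3q\sqrt\delta+K\bigl(b(t)-b(t+r-k)\bigr).\qedhere
\end{align*}
\end{proof}

\end{document}
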